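\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\title{The number of moduli of planar fat points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\md}{mod}

\begin{document}
\maketitle

\section*{Introduction}

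This paper is about the number of parameters needed to classify, up to isomorphism, the fat points of length $n$ in the plane. We determine this number with an error of order $n^{1/3}$. The main step is a sharp bound for the dimension of the family of fat points preserved by a vector field.

Let $R=\CC[[x,y]]$, with maximal ideal $\fm$. The \emph{punctual Hilbert scheme} $P_n$ is the reduced projective scheme of ideals $I\subset R$ with $\dim R/I=n$. These ideals contain $\fm^n$, so the algebraic group $G=\Aut(R/\fm^n)$ acts on $P_n$. Its orbits are the isomorphism classes of commutative local $\CC$-algebras of dimension $n$ with at most two generators. If $P_{n,r}$ is the union of the orbits of dimension $r$, then the \emph{number of moduli} of these algebras is the modality of the action:
$$
\md(n)=\max_r\,(\dim P_{n,r}-r).
$$

The study of these orbits goes back to Brian\c{c}on \cite{Br} and Iarrobino \cite{Ia77}, who computed the dimension of the family of ideals with a given Hilbert function. Brian\c{c}on listed the finitely many orbits for $n\le 6$, and proved that $P_n$ has dimension $n-1$ and contains a dense orbit. Moduli therefore occur only on special subvarieties. For instance, the ideals between $\fm^d$ and $\fm^{d+1}$ form Grassmannians on which $G$ acts through $\mathrm{PGL}_2$. They give one modulus for $n=8$, and about $n/2$ moduli for suitable large $n$. We know of no earlier estimate of the growth of $\md(n)$ that improves on these bounds $n/2$ and $n$.

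More is known about the neighboring problems. With no limit on the number of generators, Poonen \cite{Po} showed that algebras of dimension $n$ depend on $\frac{2}{27}n^3+O(n^{8/3})$ parameters. With $s\ge3$ generators the punctual Hilbert scheme has dimension of order $n^{2-2/s}$ \cite{Ia72,BI}, and the orbits, of dimension at most $sn$, are negligible in comparison. With two generators they are not negligible. In this respect our problem resembles Zariski's moduli problem for plane curve singularities \cite{Za,Ge}.

\begin{thmA}
For every $n\ge1$,
$$
\max_{w\ge1}\Big(n-\Big\lceil\frac nw\Big\rceil-w^2+1\Big)\ \le\ \md(n)\ \le\ \max_{w\ge2}\Big(n-\Big\lceil\frac nw\Big\rceil-w^2+w+2\Big).
$$
In particular
$$
\md(n)=n-3\,(n/2)^{2/3}+O(n^{1/3}).
$$
\end{thmA}

\noindent For example $176\le\md(250)\le182$, while $\dim P_{250}=249$. Although $P_n$ has a dense orbit, the ratio $\md(n)/\dim P_n$ tends to $1$. We do not determine $\md(n)$ exactly; see Remark \ref{gap}.

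The lower bound follows quickly from the dimension formula of Brian\c{c}on and Iarrobino. For the upper bound we must show that ideals with large stabilizers are rare. A formal vector field $v=p\,\partial_x+q\,\partial_y$ has \emph{order} $m$ if $p$ and $q$ lie in $\fm^m$ but not both in $\fm^{m+1}$. Write
$$
P_n^v=\{I\in P_n\mid v(I)\subset I\},
$$
and let $\theta=x\partial_x+y\partial_y$ be the Euler field.

\begin{thmB}
If $v$ is a formal vector field of order $m\ge1$, then for every $n\ge1$
$$
\dim P_n^v\le\Big\lfloor\frac{mn}{m+1}\Big\rfloor.
$$
Equality holds when $v=g\theta$ for a power series $g$ of order $m-1$.
\end{thmB}

To prove the inequality in Theorem B we first degenerate $v$, so that $v(R)$ contains $x^mR$. The tangent space to a component of $P_n^v$ at its generic point $I$ generates a submodule $M$ of $\Hom(I,R/I)$, and invariance under $v$ bounds the dimension of the component by $\dim M/x^mM$. We attach an integer $\delta$ to the restriction of $I$ to the line $x=0$ and prove two inequalities:
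$$
\dim M\le n-\delta,\qquad \dim M/x^mM\le m\,\big(\delta+\dim x^mM/x^{m+1}M\big).
$$
Eliminating $\delta$ gives the bound.

To prove the first inequality we use induction along the chain of ideals $(I:x^j)$. This is an infinitesimal form of a classical way of counting ideals; compare \cite{Lu,ES}. To prove the second we show that $M$ induces a filtration, compatible with brackets, in a Lie algebra of dimension $2\delta$. The idea of bounding a family by the vanishing of brackets of its tangent vectors comes from the work of Carlson, Kasparian and Toledo on variations of Hodge structure \cite{CKT}. Our Lie algebra generalizes the algebra of affine transformations, which Matviichuk, Pym and Schedler \cite{MPS} have related, through syzygy matrices, to Bottacin's Poisson structures on Hilbert schemes \cite{Bo}.

\section{Bounding the module generated by a tangent space}

Our goal here is the first of the two inequalities. We work at generic points of families, so we allow other coefficient fields. For a field $F$ of characteristic zero put $R_F=F[[x,y]]$ and $S_F=R_F/xR_F=F[[y]]$. Dimensions of $R_F$-modules are taken over $F$.

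Let $I\subset R_F$ be an ideal of finite colength $n$. Put
$$
E(I)=\Hom_{R_F}(I,R_F/I),\qquad T(I)=(I:x)/I.
$$
The module $E(I)$ is the tangent space at $I$ to the Hilbert scheme of $n$ points of the plane. That scheme is smooth of dimension $2n$ by Fogarty's theorem \cite{Fo}, so $\dim E(I)=2n$.

The module $T(I)$ is an $S_F$-module of finite length. For any such module $T$ let
$$
c_i(T)=\dim y^{i-1}T/y^iT=\dim\,(y^{i-1}T\cap\ker y)
$$
be the number of its cyclic summands of length at least $i$. Then $\dim\Hom(T',T)=\sum_i c_i(T')c_i(T)$. For $T=T(I)$ we define
$$
\delta(I)=\tfrac12\big(\dim T+\dim\End(T)\big)=\sum_{i\ge1}\binom{c_i(T)+1}{2}.
$$

\begin{lemma}\label{restrict}
Multiplication by $x$ identifies $T(I)$ with the torsion submodule of $I/xI$, and $I/xI\cong S_F\oplus T(I)$. The kernel of $x$ on $E(I)$ is $\Hom(I/xI,T(I))$, and it has dimension $2\delta(I)$.
\end{lemma}

\begin{proof}
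The image of $I/xI\to S_F$ is a nonzero ideal, so it is free of rank one. The kernel is $(I\cap xR_F)/xI=x(I:x)/xI$. This proves the first statement. An element of $E(I)$ is killed by $x$ exactly when its image lies in $T(I)$, which gives the second.
\end{proof}

Any derivation $\eta$ of the ring $R_F$ defines an element $\phi_\eta\in E(I)$ by
$$
\phi_\eta(f)=\eta(f)+I.
$$
Now fix a subfield $k\subset F$. A derivation $\partial\in\Der_k(F)$ acts on $R_F$ coefficient by coefficient. Let $M(I)\subset E(I)$ be the $R_F$-submodule generated by the elements $\phi_\partial$ with $\partial\in\Der_k(F)$.

\begin{proposition}\label{module}
We have $\dim M(I)\le n-\delta(I)$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n>0$, and put $J=(I:x)$, $T=T(I)=J/I$ and $T'=T(J)$. Then $T\ne0$, and $J$ has colength $n-\dim T$.

Write $c_i=c_i(T)$ and $c_i'=c_i(T')$. Multiplication by $x$ embeds $T'$ in $T$, so $c_i'\le c_i$. On the other hand $T$ is a quotient of $J/xJ\cong S_F\oplus T'$, so $c_i\le c_i'+1$. Hence $\delta(I)-\delta(J)=\sum_i c_i(c_i-c_i')$, and
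\begin{equation}\label{count}
\begin{aligned}
\dim\Hom(J,T)-\dim\End(T)&=\dim T+\sum_i c_i'c_i-\sum_i c_i^2\\
&=\dim T-\delta(I)+\delta(J).
\end{aligned}
\end{equation}

Let $H\subset\Hom(J,R_F/I)$ be the submodule of maps whose reduction modulo $J$ lies in $M(J)$. Then
$$
\dim H\le\dim M(J)+\dim\Hom(J,T).
$$
Restriction to $I$ is a homomorphism $H\to E(I)$, and its kernel contains $\Hom(J/I,J/I)=\End(T)$.

We claim that the image of $H$ contains $M(I)$. Let $\partial\in\Der_k(F)$. Choose an isomorphism $T\cong\bigoplus_i S_F/(y^{\nu_i})$ and let $\partial$ act on the coefficients of the right side. This gives an additive map $\nabla:T\to T$ with
$$
\nabla(gt)=\partial(g)\,t+g\nabla(t)\qquad(g\in R_F,\ t\in T).
$$
Since $T\subset R_F/I$, we can define $\psi:J\to R_F/I$ by
$$
\psi(f)=(\partial f+I)-\nabla(f+I).
$$
The Leibniz terms cancel, so $\psi$ is $R_F$-linear. Its reduction modulo $J$ is the element $\phi_\partial$ of $E(J)$, so $\psi\in H$. Its restriction to $I$ is the element $\phi_\partial$ of $E(I)$. This proves the claim.

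By the claim, \eqref{count} and induction,
$$
\dim M(I)\le\big(n-\dim T-\delta(J)\big)+\big(\dim T-\delta(I)+\delta(J)\big)=n-\delta(I).\qedhere
$$
\end{proof}

\section{An inequality for commutators}

The space $\Hom(I/xI,T(I))$ of Lemma \ref{restrict} consists of endomorphisms of $I/xI$, and it is a Lie algebra under the commutator. We show next that two large subspaces of it have many commutators. The statement is linear algebra, but we prove it by applying Proposition \ref{module} to an auxiliary ideal.

\begin{proposition}\label{commutator}
Let $k$ be a field of characteristic zero and $T$ an $S_k$-module of finite length. Put $N=S_k\oplus T$ and $\fa=\Hom(N,T)\subset\End(N)$. If $U,V,W\subset\fa$ are $k$-subspaces with $[U,V]\subset W$, then
$$
\dim U+\dim V\le\dim\fa+2\dim W.
$$
\end{proposition}

\begin{proof}
We may assume $T=\bigoplus_{i=1}^eS_k/(y^{\nu_i})$ with $e\ge1$ and all $\nu_i\ge1$.

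\emph{Step 1: the dual of $\fa$.} As $N/T$ is free and $S_k$ is a discrete valuation ring, there are natural isomorphisms
$$
\Ext^1(N,N)\cong\Ext^1(T,N)\cong\Ext^1(T,S_k)\otimes_{S_k}N\cong\Hom_k(T,k)\otimes_{S_k}N.
$$
The last space is dual to $\Hom(N,T)=\fa$. By naturality, the resulting perfect pairing satisfies
\begin{equation}\label{pairing}
\langle\xi a-a\xi,\,b\rangle=\langle\xi,[a,b]\rangle
\end{equation}
for $\xi\in\Ext^1(N,N)$, $a\in\End(N)$ and $b\in\fa$. Here $\xi a$ and $a\xi$ are the pullback and the pushout of $\xi$ along $a$.

Let $\Mat$ denote matrices with $e+1$ rows and $e$ columns. Let $\Phi_0\in\Mat(S_k)$ have diagonal entries $y^{\nu_1},\dots,y^{\nu_e}$ and all other entries zero. It is injective with cokernel $N$, so
$$
\Ext^1(N,N)=\Mat(S_k)/\{P\Phi_0-\Phi_0Q\},
$$
where $P$ and $Q$ run over square matrices of sizes $e+1$ and $e$. Choose $\Xi_1,\dots,\Xi_r\in\Mat(S_k)$ representing a basis of $W^\perp\subset\Ext^1(N,N)$.

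\emph{Step 2: the auxiliary ideal.} Let $t_1,\dots,t_r$ and the entries of an $(e+1)\times e$ matrix $\Psi$ be independent indeterminates, and let $F$ be the field they generate over $k$. A subscript $F$ will denote extension of scalars. Put
$$
\Xi=\sum_it_i\Xi_i,\qquad \Phi=\Phi_0+x\,\Xi+x^2\Psi\in\Mat(R_F),
$$
and let $I\subset R_F$ be the ideal of maximal minors of $\Phi$.

This ideal has finite colength. Indeed, specialize the $t_i$ to $0$, and specialize $\Psi$ to the matrix with ones just below the diagonal and zeros elsewhere. Two of the minors become $y^{\sum\nu_i}$ and $x^{2e}$. Ranks can only drop under specialization, so $\dim R_F/(I+(x,y)^j)\le 2e\sum\nu_i$ for all $j$.

Let $n$ be the colength of $I$. The Hilbert--Burch theorem \cite[Theorem 20.15]{Ei} gives an exact sequence
$$
0\longrightarrow R_F^e\xrightarrow{\ \Phi\ }R_F^{e+1}\xrightarrow{\ f\ }I\longrightarrow0,
$$
where $f$ is the row of signed minors. Thus $I/xI\cong N_F$.

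Write $E=E(I)$. The connecting map $E\to\Ext^1(I,I)$ is an isomorphism. It is injective because $\Hom(I,I)=\Hom(I,R_F)=R_F$. It is surjective because $\Ext^1(I,R_F)=\Ext^2(R_F/I,R_F)$ is killed by $I$, and so maps isomorphically to $\Ext^1(I,R_F/I)=\Ext^1(I,R_F)\otimes R_F/I$. Therefore
$$
E=\Mat(R_F)/\{P\Phi-\Phi Q\},\qquad E/xE=\Ext^1(N,N)_F.
$$
For $\partial\in\Der_k(F)$, differentiating $f\Phi=0$ gives $(\partial f)\Phi=-f\,\partial\Phi$. This says that $\phi_\partial$ is the class of the matrix $-\partial\Phi$.

\emph{Step 3: $xE$ is small.} Take for $\partial$ the partial derivatives with respect to the entries of $\Psi$ and the $t_i$. We find that $M(I)$ contains $x^2E$ and the classes of the matrices $x\,\Xi_i$. Multiplication by $x$ is a surjection
$$
\pi:\Ext^1(N,N)_F=E/xE\longrightarrow xE/x^2E,
$$
and the $\Xi_i$ span a subspace of codimension $\dim W$ in its source. Hence
$$
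\dim M(I)\ge\dim xE-\dim W.
$$
By Lemma \ref{restrict} we have $\dim xE=2n-2\delta(I)$. So Proposition \ref{module} says that $\dim M(I)\le\frac12\dim xE$, and we conclude that
\begin{equation}\label{small}
\dim xE\le2\dim W.
\end{equation}

\emph{Step 4: a form of large rank.} Let $\xi\in (W^\perp)_F$ be the class of $\Xi$, and consider the alternating form $B(a,b)=\langle\xi,[a,b]\rangle$ on $\fa_F$. We have $\End(N_F)=S_F\cdot1+\fa_F$, and scalars commute with $\xi$. So by \eqref{pairing} the space
$$
C=\{a\xi-\xi a\mid a\in\End(N_F)\}
$$
has dimension $\rk B$.

Suppose that $Z\in\Mat(S_F)$ represents an element of $\ker\pi$. Then $xZ\equiv P\Phi-\Phi Q$ modulo $x^2$ for some $P=P_0+xP_1$ and $Q=Q_0+xQ_1$, where the $P_i$ and $Q_i$ have entries in $S_F$. Comparing powers of $x$ gives
$$
P_0\Phi_0=\Phi_0Q_0,\qquad Z=(P_0\Xi-\Xi Q_0)+(P_1\Phi_0-\Phi_0Q_1).
$$
By the first equation $P_0$ induces an endomorphism $a$ of $N_F$. By the second, $Z$ represents $a\xi-\xi a$. Thus $\ker\pi\subset C$, and \eqref{small} gives
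$$
\dim\fa-\rk B\le\dim xE/x^2E\le2\dim W.
$$
Finally, $U_F$ and $V_F$ are orthogonal for $B$, because $\xi$ vanishes on $W_F$. Hence
$$
\dim U+\dim V\le2\dim\fa-\rk B\le\dim\fa+2\dim W.\qedhere
$$
\end{proof}

\section{The proof of the inequality in Theorem B}

We first combine the two propositions into a statement that involves no vector field.

\begin{proposition}\label{quotient}
Let $k\subset F$ be fields of characteristic zero, let $I\subset R_F$ have colength $n$, and put $M=M(I)$. For every $m\ge1$,
$$
\dim M/x^mM\le\frac{mn}{m+1}.
$$
\end{proposition}

\begin{proof}
Put $\delta=\delta(I)$, and let $\fa$ be the kernel of $x$ on $E(I)$. By Lemma \ref{restrict}, $\fa$ is a Lie algebra of the kind considered in Proposition \ref{commutator}, over the field $F$, and $\dim\fa=2\delta$. Explicitly, $\phi\in\fa$ acts on $I/xI$ by sending the class of $f$ to the class of $xg$, where $g\in(I:x)$ represents $\phi(f)$. For $i\ge0$ put
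$$
M_i=x^iM\cap\fa,\qquad \mu_i=\dim M_i=\dim x^iM/x^{i+1}M.
$$
We claim that
\begin{equation}\label{filtration}
[M_i,M_j]\subset M_{i+j+1}.
\end{equation}

Let $\mathcal D$ be the $R_F$-span of $\Der_k(F)$ among the derivations of $R_F$. It is closed under brackets, its elements kill $x$, and $M=\{\phi_\eta\mid\eta\in\mathcal D\}$. The elements of $M_i$ are the $x^i\phi_\eta$ for which $\eta\in\mathcal D$ and $x^{i+1}\eta$ preserves $I$. Such an element acts on $I/xI$ as the operator $x^{i+1}\eta$ does. If $x^{i+1}\eta$ and $x^{j+1}\eta'$ preserve $I$, then so does
$$
[x^{i+1}\eta,\,x^{j+1}\eta']=x^{i+j+2}[\eta,\eta'].
$$
The commutator of $x^i\phi_\eta$ and $x^j\phi_{\eta'}$ is therefore $x^{i+j+1}\phi_{[\eta,\eta']}\in M_{i+j+1}$. This proves \eqref{filtration}.

Proposition \ref{commutator} now gives
$$
\mu_i+\mu_{m-1-i}\le2\delta+2\mu_m\qquad(0\le i\le m-1).
$$
Let $s=\dim M/x^mM=\mu_0+\dots+\mu_{m-1}$. Adding these inequalities gives $s\le m(\delta+\mu_m)$. Proposition \ref{module} gives $s+\mu_m\le\dim M\le n-\delta$. Hence $s\le m(n-s)$.
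\end{proof}

\begin{lemma}\label{degenerate}
If $v$ has order $m\ge1$, then $\dim P_n^v\le\dim P_n^{v_0}$, where $v_0$ is one of the fields $x^m\partial_y$ and $x^{m-1}\theta$.
\end{lemma}

\begin{proof}
The function $v\mapsto\dim P_n^v$ depends only on a finite jet of $v$. It is upper semicontinuous because $P_n$ is projective. It is unchanged by linear changes of coordinates and by multiplying $v$ by a nonzero constant. Rescaling $x$ and $y$ together and passing to the limit, we may assume that $v=p\,\partial_x+q\,\partial_y$ with $p$ and $q$ homogeneous of degree $m$.

If $xq\ne yp$, then $v$ is not tangent to a general line through the origin, and we choose coordinates with $q(1,0)\ne0$. If $xq=yp$, then $v=g\theta$, and we choose coordinates with $g(1,0)\ne0$. Now rescale $y$ alone and pass to the part of $v$ of lowest weight. It is a nonzero constant times $x^m\partial_y$ in the first case, and a nonzero constant times $x^{m-1}\theta$ in the second.
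\end{proof}

\begin{proof}[Proof of the inequality in Theorem B]
By Lemma \ref{degenerate} we may assume that $v$ is $x^m\partial_y$ or $x^{m-1}\theta$. Let $Y$ be an irreducible component of $P_n^v$, with its reduced structure. Take $k=\CC$ and $F=\CC(Y)$, and let $I\subset R_F$ be the ideal given by the generic point of $Y$. Extend $v$ to an $F$-linear derivation of $R_F$. It preserves $I$. Since $\partial_y(R_F)=R_F$ and $\theta(R_F)=(x,y)$, in both cases
\begin{equation}\label{image}
v(R_F)\supset x^mR_F.
\end{equation}

Let $K=\{\phi_\partial\mid\partial\in\Der_\CC(F)\}$, and put $M=M(I)=R_FK$. If $\phi_\partial=0$, then $\partial$ preserves the subspace $I/(x,y)^n$ of $R_F/(x,y)^n$. It then kills the coefficients of the reduced echelon basis of this subspace with respect to the monomials. These coefficients generate $F$ over $\CC$, so $\partial=0$. Hence
$$
\dim K=\dim\Der_\CC(F)=\dim Y.
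$$

Define an $F$-linear operator $L$ on $E(I)$ by $L\phi=v\circ\phi-\phi\circ v$. It satisfies $L(g\phi)=v(g)\phi+gL\phi$ for $g\in R_F$. The coefficients of $v$ lie in $\CC[x,y]$, so $v$ commutes with every $\partial\in\Der_\CC(F)$, and $L$ kills $K$. It follows that $L(g\phi)=v(g)\phi$ for $\phi\in K$. So $L$ preserves $M$, and $L(M)\supset x^mM$ by \eqref{image}. Therefore
$$
\dim Y=\dim K\le\dim\ker(L|_M)=\dim M/L(M)\le\dim M/x^mM,
$$
and Proposition \ref{quotient} finishes the proof.
\end{proof}

\section{Computing the number of moduli}

It remains to construct large families with small orbits. These give the equality in Theorem B and the lower bound in Theorem A. From now on the ground field is $\CC$.

The Hilbert function of $I\in P_n$ is the sequence $h_i=\dim(\fm^i+I)/(\fm^{i+1}+I)$. We use the following facts from \cite{Br,Ia77}. The sequences that occur are those with sum $n$ of the form
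$$
h=(1,2,\dots,d,h_d,h_{d+1},\dots),\qquad d\ge h_d\ge h_{d+1}\ge\dots\ge0.
$$
We call $d$ the \emph{order} of $h$. The ideals with Hilbert function $h$ form an irreducible locally closed subvariety $Z_h\subset P_n$. It contains homogeneous ideals, and
\begin{equation}\label{strata}
\dim Z_h=n-\sum_{i\ge d}\binom{h_{i-1}-h_i+1}{2}.
\end{equation}

Fix $w\ge2$. Call $h$ \emph{narrow} if $h_{d+w}=0$, so that $\fm^{d+w}\subset I\subset\fm^d$ for $I\in Z_h$. For narrow $h$ put
$$
a=d+1-h_d,\qquad b=h_{d+w-1}.
$$
These are the dimensions of $I/(I\cap\fm^{d+1})$ and of $(\fm^{d+w-1}+I)/I$.

\begin{lemma}\label{narrow}
For every $n\ge1$ there is a narrow Hilbert function $h$ with sum $n$ such that $\dim Z_h-ab=n-\lceil n/w\rceil$.
\end{lemma}

\begin{proof}
Let $\kappa(h)$ be $ab$ plus the sum in \eqref{strata}. We need $\kappa(h)=\lceil n/w\rceil$. For $n\le w$ the sequence consisting of $n$ ones has $d=1$, $b=0$ and $\kappa=1$.

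Given a narrow $h$, define $h'$ by adding $1$ to each of $h_d,\dots,h_{d+w-1}$. This is a narrow Hilbert function whose sum is larger by $w$. It is enough to check that $\kappa(h')=\kappa(h)+1$.

If $a\ge2$, then $h'$ has order $d$. The term $i=d$ of the sum drops by $a-1$, the term $i=d+w$ grows by $b+1$, and $ab$ becomes $(a-1)(b+1)$. The total change is $1$.

If $a=1$, then $h'$ has order $d+1$. The term $i=d$, which was zero, disappears. The term $i=d+w$ grows by $b+1$, and the product $ab=b$ becomes $0$. Again the total change is $1$.
\end{proof}

Let $\Theta=R\,\partial_x\oplus R\,\partial_y$. The subspace $\fm^m\Theta$ has codimension $m^2+m-2$ in $\fm\Theta$. Put
$$
\fh_w=\fm^w\Theta+\fm^{w-2}\theta.
$$
Its codimension in $\fm\Theta$ is $(w^2+w-2)-(w-1)=w^2-1$.

\begin{lemma}\label{action}
Let $h$ be narrow, $I\in Z_h$ and $v\in\fh_w$. Then $\phi_v$ lies in the $ab$-dimensional space
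$$
\mathcal V_I=\Hom_\CC\big(I/(I\cap\fm^{d+1}),\ (\fm^{d+w-1}+I)/I\big).
$$
\end{lemma}

\begin{proof}
Write $v=v'+g\theta$ with $v'\in\fm^w\Theta$ and $g\in\fm^{w-2}$. If $f\in I\cap\fm^j$, then $\theta f-jf\in\fm^{j+1}$, and so
$$
v(f)-jgf=v'(f)+g\,(\theta f-jf)\in\fm^{j+w-1}.
$$
The case $j=d$ shows that $\phi_v$ takes values in $(\fm^{d+w-1}+I)/I$. The case $j=d+1$ shows that it kills $I\cap\fm^{d+1}$.
\end{proof}

\begin{proof}[Proof of equality in Theorem B]
Let $v=g\theta$ with $g$ of order $m-1$. Put $w=m+1$, so that $v\in\fh_w$, and take $h$ from Lemma \ref{narrow}. The spaces $\mathcal V_I$ form a vector bundle of rank $ab$ on $Z_h$. By Lemma \ref{action}, $I\mapsto\phi_v$ is a section of this bundle, and its zero set is $Z_h\cap P_n^v$. The zero set is nonempty, since $v$ preserves every homogeneous ideal. So its dimension is at least
$$
\dim Z_h-ab=n-\Big\lceil\frac n{m+1}\Big\rceil=\Big\lfloor\frac{mn}{m+1}\Big\rfloor.\qedhere
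$$
\end{proof}

\begin{proof}[Proof of Theorem A]
The Lie algebra of $G$ is $\fg=\fm\Theta/\fm^n\Theta$. The Lie algebra of the stabilizer of $I$ is the kernel of the map $\fg\to E(I)$, $v\mapsto\phi_v$, and the rank of this map is the dimension of the orbit of $I$.

The lower bound is trivial for $w=1$. For $w\ge2$ take $h$ from Lemma \ref{narrow}. The variety $Z_h$ is stable under $G$, and by Lemma \ref{action} its orbits have dimension at most $w^2-1+ab$. Hence
$$
\md(n)\ge\dim Z_h-ab-w^2+1=n-\lceil n/w\rceil-w^2+1.
$$

For the upper bound consider
$$
X=\{(v,I)\in\fg\times P_n\mid v(I)\subset I\}.
$$
Over $P_{n,r}$ the fibers of $X\to P_n$ have dimension $\dim\fg-r$. Thus $\dim X=\dim\fg+\md(n)$. Now project to $\fg$. Every element of $\fg$ is represented by a vector field of some order $m$ with $1\le m\le n$, where $m=n$ gives the zero element. The elements with a given $m$ form a subset of codimension $m^2+m-2$. By Theorem B the fibers over this subset have dimension at most $n-\lceil n/(m+1)\rceil$. Therefore
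$$
\md(n)\le\max_{m\ge1}\Big(n-\Big\lceil\frac n{m+1}\Big\rceil-m^2-m+2\Big),
$$
which is the upper bound with $w=m+1$.

Finally, put $u=(n/2)^{1/3}$. For $w>0$ we have
$$
\frac nw+w^2=3u^2+(w-u)^2\Big(1+\frac{2u}w\Big).
$$
Take $w=\lceil u\rceil$ in the lower bound, and use $(w-u)-(w-u)^2\le\frac14$ in the upper bound. This gives
$$
n-3u^2-3\ \le\ \md(n)\ \le\ n-3u^2+u+\tfrac94.\qedhere
$$
\end{proof}

\begin{remark}\label{gap}
We do not know whether the lower bound in Theorem A is always an equality. A vector field of order $m$ whose leading term is a multiple of $\theta$ lies in $\fh_{m+1}$, which has codimension $(m+1)^2-1$. In the count of $\dim X$, such fields therefore contribute no more than the lower bound. The gap between the two bounds comes entirely from the other fields, and to prove equality by this method one would have to improve Theorem B for them.
\end{remark}

Theorem B also bounds the fixed loci of changes of coordinates tangent to the identity.

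\begin{corollary}
Let $m\ge2$, and let $\sigma$ be an automorphism of the $\CC$-algebra $R$ which is the identity modulo $\fm^m$ but not modulo $\fm^{m+1}$. The fixed locus of $\sigma$ in $P_n$ has dimension at most $\lfloor mn/(m+1)\rfloor$. For all $m$ and $n$ the bound is attained by some such $\sigma$.
\end{corollary}

\begin{proof}
The series $v=\log\sigma$ converges $\fm$-adically to a vector field of order $m$. On $R/\fm^n$ each of the operators $\sigma$ and $v$ is a polynomial in the other, so they preserve the same ideals. Theorem B gives the bound, with equality for $\sigma=\exp(x^{m-1}\theta)$.
\end{proof}

\begin{thebibliography}{MPS25}

\bibitem[Bot98]{Bo} F.~Bottacin, \emph{Poisson structures on Hilbert schemes of points of a surface and integrable systems}, Manuscripta Math. \textbf{97} (1998), 517--527.

\bibitem[Bri77]{Br} J.~Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\,\CC\{x,y\}$}, Invent. Math. \textbf{41} (1977), 45--89.

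\bibitem[BI78]{BI} J.~Brian\c{c}on and A.~Iarrobino, \emph{Dimension of the punctual Hilbert scheme}, J. Algebra \textbf{55} (1978), 536--544.

\bibitem[CKT89]{CKT} J.~Carlson, A.~Kasparian and D.~Toledo, \emph{Variations of Hodge structure of maximal dimension}, Duke Math. J. \textbf{58} (1989), 669--694.

\bibitem[Eis95]{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[ES88]{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{On a cell decomposition of the Hilbert scheme of points in the plane}, Invent. Math. \textbf{91} (1988), 365--370.

\bibitem[Fog68]{Fo} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[Gen24]{Ge} Y.~Genzmer, \emph{The Saito module and the moduli of a germ of curve in $(\CC^2,0)$}, Ann. Inst. Fourier, published online 2024, doi:10.5802/aif.3655.

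\bibitem[Iar72]{Ia72} A.~Iarrobino, \emph{Reducibility of the families of $0$-dimensional schemes on a variety}, Invent. Math. \textbf{15} (1972), 72--77.

\bibitem[Iar77]{Ia77} A.~Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. \textbf{10} (1977), no.~188.

\bibitem[Lus55]{Lu} G.~Lustig, \emph{\"Uber die Zetafunktion einer arithmetischen Mannigfaltigkeit}, Math. Nachr. \textbf{14} (1955), 309--330.

\bibitem[MPS25]{MPS} M.~Matviichuk, B.~Pym and T.~Schedler, \emph{Holonomic Poisson geometry of Hilbert schemes}, preprint, 2025.

\bibitem[Poo08]{Po} B.~Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. \textbf{10} (2008), 817--836.

\bibitem[Zar06]{Za} O.~Zariski, \emph{The moduli problem for plane branches}, University Lecture Series 39, Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
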